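# Ejection of condensate atoms by a moving Rydberg molecule

Claude

*Autonomous unpublished manuscript*

## Abstract

A track in a detector identifies a particle only once we know how that particle disturbs the medium. Engel *et al.* used a Bose-Einstein condensate (BEC) as a detector for Rydberg chemistry and found a hole in its density. From simulations with a rigid electronic orbital they inferred a trilobite molecule that has come to rest, although the reaction launches it at 3.5 m/s. Here we derive the condensate response including all $n^2$ orbitals of the hydrogenic manifold, the motion of the product and the magnetic field of the trap. The electron keeps scattering between orbitals, and each collision ejects an atom at about 0.1 m/s. For large $n$ and weak collisional broadening we obtain the ejection rate in closed form, to all orders in the electron-atom coupling. At 1.74 G it lies between 0.6 and 1.1 times the Fermi density shift for every speed up to 3.5 m/s, with neglected terms estimated at 20%. This gives the sign and order of magnitude of the measured hole, without a fit and without stopping the molecule. We also obtain the energy loss of the product, the stability of the trilobite orbital, and an upper bound on the depletion that is exact within the model at any density.

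## I. Introduction

A Rydberg atom excited inside a BEC soon reacts with a neighboring atom. Its electron is transferred to a hydrogenic manifold, and the two partners share the released energy [1]. Engel *et al.* [2] imaged the aftermath of this reaction *in situ*. Following repeated excitation of $133S$ in $^{87}$Rb, they found a few thousand atoms missing from the excitation region.

They interpreted the images with the Gross-Pitaevskii equation (GPE), using the potential of one fixed orbital at a time. Only an immobile trilobite orbital [3] reproduced the hole, and a speed of 0.5 m/s already reversed the signal. They concluded that the product must stop very quickly. By their own estimate, the stopping mechanism they proposed is too slow. They also left open how to treat the $10^4$ atoms that couple jointly to more than $10^4$ electronic states.

Earlier theory covers parts of this problem. Atom loss and density waves have been calculated for a nondegenerate Rydberg orbital [4,5]. Spectra are known for many static perturbers in a manifold [6,7], and recently for a quantum bath coupled to degenerate magnetic sublevels [8]. Binary collisions mix a manifold with a cross section that Omont derived for weak coupling [9]. A magnetic field is known to change trilobite states once the Zeeman splitting approaches their binding energy [10]. None of these works gives the condensate response in the regime of Ref. [2], where the coupling, Doppler and Zeeman energies are comparable.

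We derive that response here. The many-body problem reduces exactly to a scalar integral equation, which we solve for large $n$. The solution shows that a moving product leaves a hole of the observed order of magnitude, so the observation does not by itself constrain the velocity.

## II. Rydberg electron in a degenerate manifold

We use atomic units unless others are given, and denote the atomic mass by $M$. After the reaction the electron occupies a manifold $n$, with $n=129$ for initial excitation of $133S$. Define

$$|\mathbf R\rangle=\sum_{\ell m}\psi^*_{n\ell m}(\mathbf R)\,|n\ell m\rangle,\qquad K(\mathbf R,\mathbf R')=\langle\mathbf R|\mathbf R'\rangle .$$

The vector $|\mathbf R\rangle$ is the unnormalized trilobite orbital for an atom at $\mathbf R$. The ion moves with velocity $\mathbf v$, so that an atom at $\mathbf x_j$ has relative position $\mathbf R_j=\mathbf x_j-\mathbf vt$. The electronic Hamiltonian is

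$$H(t)=\boldsymbol\omega_L\cdot\mathbf L+g\sum_j|\mathbf R_j\rangle\langle\mathbf R_j|,\qquad g=2\pi a. \tag{1}$$

Here $a<0$ is the triplet scattering length and $\boldsymbol\omega_L=\mathbf B/2$ is the Larmor frequency. The Zeeman term was not included in Ref. [2].

The atoms start in a uniform condensate of density $\rho$. They acquire momentum through Eq. (1), but we neglect their displacement during a collision. Appendix E estimates this and the other omitted effects. The natural rate in the problem is the Fermi shift,

$$\Delta=2\pi|a|\rho .$$

Let $U$ be the electronic propagator for a given configuration of atoms, and $U_{+\mathbf x}$ the propagator with one more atom at $\mathbf x$. For an initial electronic state $\chi$, the number of atoms removed from the condensate mode is exactly

$$N_{\rm ex}(t)=\rho\int d^3x\;\mathbb E\,\big\|(U_{+\mathbf x}-U)\chi\big\|^2 , \tag{2}$$

where $\mathbb E$ averages over Poisson-distributed positions (Appendix A).

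The maximally mixed electronic state, with all $n^2$ orbitals equally populated, is stationary under Eq. (1). For this state Appendix A proves

$$N_{\rm ex}(t)\le 1.45\,\Delta\,t \tag{3}$$

at any $n$, density, velocity and field. We show next that the rate at the experimental parameters is a sizable fraction of this limit.

## III. Electron state changes and ejection of atoms

Near a point $\mathbf R$, the orbitals of the manifold are superpositions of plane waves with wavenumber $k=(2/R-1/n^2)^{1/2}$. By Larmor's theorem, the field rotates this wave pattern rigidly. The pattern therefore passes an atom with velocity

$$\mathbf u(\mathbf R)=\mathbf v+\boldsymbol\omega_L\times\mathbf R .$$

We measure this speed in units set by the coupling,

$$y=\frac{u}{v_0},\qquad v_0=\frac{|a|}{\pi n^3}. \tag{4}$$

For $n=129$ and $a=-16\,a_0$, $v_0=5.2$ m/s. The Larmor speed at distance $n^2a_0$ from the field axis is 7.7 m/s per gauss. Neither weak coupling ($y\gg1$) nor adiabatic following ($y\ll1$) applies in the experiment.

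Appendices B and C solve the collision problem for all $y$. The solution is the leading order in $1/n$ and in $W/ku$, where $W=(2a^2\rho/n^4)^{1/2}$ measures the broadening by the other atoms. A collision takes the electron from $\mathbf k$ to $\mathbf k'$ and gives the atom momentum $\mathbf q=\mathbf k-\mathbf k'$, perpendicular to $\mathbf u$. The rate of these collisions is

$$\Gamma=\Delta\left\langle\frac{\pi y}{(y+\eta)^2+\pi^2/4}\right\rangle,\qquad \tanh\eta=\hat{\mathbf k}\cdot\hat{\mathbf u}, \tag{5}$$

averaged over the phase-space distribution of the electron.

The rates for $\mathbf k\to\mathbf k'$ and $\mathbf k'\to\mathbf k$ are equal, so the collisions drive the electron toward the maximally mixed state. Its density is $p(R)=k/(2\pi^2n^5)$, and its momentum directions are isotropic. Equation (5) then becomes our main result,

$$\boxed{\;\Gamma=\Delta\int d^3R\;p(R)\,F\big(y(\mathbf R)\big),\qquad F(y)=\pi\left(\frac1y-\frac{y}{\sinh^2y}\right).\;} \tag{6}$$

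The integrand gives the position at which atoms are ejected. The function $F$ has a broad maximum, $F=1.095$ near $y=1.9$. It exceeds $0.75$ throughout $0.85<y<4$, which is why the rate depends so weakly on velocity.

The kinetic energy given to the ejected atoms per unit time is

$$P=\frac{\Delta}{M}\int d^3R\;p\,k^2\,F_E(y),\qquad F_E(y)=\pi\left(\frac{2}{3y}-\frac1{y^3}+\frac{y}{\sinh^4y}\right). \tag{7}$$

The recoil speed is of order $k/M\approx0.11$ m/s, more than twenty times the speed of sound. These atoms cross the orbital radius in about 20 μs.

For a dilute gas at $B=0$, Eq. (6) gives the mixing cross section of the manifold,

$$\sigma=\frac{\Gamma}{\rho v}=2\pi^3n^3\left(\frac1{y^2}-\frac1{\sinh^2y}\right),\qquad y=\frac{v}{v_0}. \tag{8}$$

For $y\gg1$ this reduces to Omont's result $2\pi a^2/(n^3v^2)$ [9]. For slow collisions it saturates at $2\pi^3n^3/3$, independent of $a$. We have not found Eq. (8) in the literature.

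The same solution shows when a trilobite can exist. The local problem has one bound state, and its weight in the trilobite orbital is

$$Z=\left(\frac{y}{\sinh y}\right)^2 . \tag{9}$$

The remainder dephases in a time of order $1/ku$. A rigid trilobite orbital is thus a good description only for $y\lesssim1$.

## IV. Quantitative comparison with the measured hole

Reference [2] does not quote the trap field. An earlier experiment in the same laboratory reports 1.74 G when the trap field is left essentially unchanged, and 7.73 G after a field ramp [11]. We assume 1.74 G and also list results for 7.73 G.

We take $n=129$ and the peak density $\rho=490\ \mu{\rm m}^{-3}$ of Ref. [2]. To allow for the energy dependence of the scattering length we use two values. The first, $-16\,a_0$, is the zero-energy value. The second, $-13\,a_0$, follows from $a(k)\approx a(0)+\pi\alpha k/3$ at $k\approx1.2/n$, with polarizability $\alpha=319$. They give $\Delta=302\ \mu{\rm s}^{-1}$ and $245\ \mu{\rm s}^{-1}$.

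Define $Y=\omega_Ln^2/v_0$. Appendix D shows that Eq. (6) obeys, for every direction of $\mathbf v$,

$$\frac{\pi}{\dfrac{3\pi}{2Y}+\sqrt{\dfrac{7Y^2}{6}+\dfrac{v^2}{v_0^2}}}\;\le\;\frac\Gamma\Delta\;\le\;\min\left\{1.10,\ \frac{\pi^2}{2Y}\right\}. \tag{10}$$

To estimate an atom number we also need the time spent in the cloud. With the conversion time of 0.7 μs from Ref. [2], the product exists for about 2.3 μs. A product that flies radially outward from the center at 3.5 m/s has an effective time $2R_{\rm TF}/3v\approx0.9$ μs at peak density, for a Thomas-Fermi radius $R_{\rm TF}\approx4.8$ μm. Table I combines these two extremes with Eq. (10).

**Table I.** Ejection rate for all $v\le3.5$ m/s, and estimated number of atoms ejected by ten excitations. Corrections from the medium, estimated at 20% for 1.74 G and 5% for 7.73 G, are not included.

| $B$ (G) | $a/a_0$ | $Y$ | $\Gamma$ (μs$^{-1}$) | Ejected atoms |
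|---|---|---|---|---|
| 1.74 | −16 | 2.6 | 200–330 | 1800–7600 |
| 1.74 | −13 | 3.2 | 150–270 | 1400–6200 |
| 7.73 | −16 | 11.5 | 73–130 | 660–3000 |
| 7.73 | −13 | 14.2 | 49–85 | 440–2000 |

The measured deficit of a few thousand atoms falls in the range for 1.74 G, whose lower end describes a product that never slows down. The fast recoil also accounts for the hole being present directly after the excitation sequence [2]. The later conversion of the $D$ state leaves less time for ejection, consistent with its weaker signal.

A GPE with a rigid orbital keeps the electron in one state. It therefore omits the transitions between orbitals that make up Eq. (6), and this is why it can miss the hole left by a moving product. A nondegenerate $S$ state has no such transitions. Our result thus supports the conclusion of Ref. [2] that the electron leaves its initial state.

The mean attraction of the electron also imprints a smooth phase, which Eq. (6) does not count. That imprint affects the shape of the image, but sound travels only about 1 μm in 200 μs. It therefore leaves the atom number unchanged in a region that encloses the orbit and track with this margin.

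We now examine the two ingredients of the earlier interpretation. The first is the dimer trilobite with bond length 1.58 μm and random orientation. At rest in 1.74 G it has $y=4.7\sin\theta$, where $\theta$ is the angle between bond and field. Equation (9) gives $Z\lesssim0.21$ for the 87% of orientations with $\sin\theta>1/2$, and $Z<0.01$ at $\theta=90^\circ$. For most orientations this orbital dissolves within nanoseconds.

The second is rapid stopping. Since $F_E\le0.71$ and $\int p\,k^2\,d^3R=1/n^2$, Eq. (7) gives

$$P\le\frac{0.71\,\Delta}{Mn^2}=h\times0.54\ {\rm GHz}/\mu{\rm s} \tag{11}$$

for $a=-16\,a_0$. Transferring the initial kinetic energy of $h\times1.35$ GHz to the gas by $s$-wave electron collisions therefore takes at least 2.5 μs, compared with less than 0.5 μs proposed in Ref. [2]. Ion-atom Langevin collisions occur about once per microsecond [12] and add a comparable energy loss. The product does slow down, but it ejects atoms while it is still moving.

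The maximally mixed state is well motivated at 1.74 G. Each collision changes $m$ by about $kv/\omega_L\approx30$, while the full distribution has width $n/\sqrt6\approx53$. Mixing then takes only tens of nanoseconds. It is slower at 7.73 G, but an electron confined to $m=0$ gives rates in the same windows (Appendix D).

Once the kinetic energy has fallen to the Zeeman spread, about $h\times0.13$ GHz at 1.74 G, the electron can cool and Eq. (6) no longer follows from Eq. (5). We do not exclude localization on a cluster of atoms [7] at that late stage.

## V. Outlook and conclusions

We have derived the rate at which a Rydberg electron in a hydrogenic manifold ejects atoms from a BEC, together with their recoil and the energy they carry away. The result accounts for the order of magnitude of the hole observed in Ref. [2] without an immobile trilobite.

The conclusions have different levels of rigor. Equations (2) and (3) are exact for the Hamiltonian (1). Equations (5)–(9) are leading-order semiclassical and kinetic results, and Eqs. (10) and (11) are bounds on those expressions. The atom numbers in Table I are estimates. We have not computed images, which would require the trajectory of the product and the further collisions of ejected atoms, whose mean free path is 2–3 μm.

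The theory can be tested by changing the trap field. For $Y\gg1$, Eq. (6) tends to

$$\Gamma=\frac{\pi^2a^2\rho}{n^5\omega_L}\propto\frac1B ,$$

and the two sets of rates in Table I do not overlap. The rigid-orbital model has no such dependence. Time-of-flight imaging could also look for the ejected atoms, whose speed should scale as $1/n$.

## Appendix A: Exact reduction of the many-body problem

Take the condensate to be a coherent state in a large volume $V$. Equation (1) is diagonal in the atomic positions, so the $N$-atom component of the state at time $t$ is

$$\Phi_N=e^{-\rho V/2}\sqrt{\rho^N/N!}\;\,U_{\mathbf x_1\dots\mathbf x_N}(t)\,\chi .$$

The boson field acts as $[\hat\Psi(\mathbf x)\Phi]_N=\sqrt{N+1}\,\Phi_{N+1}(\dots,\mathbf x)$. It thus replaces $U$ by $\sqrt\rho\,U_{+\mathbf x}$. For $V\to\infty$, the number of atoms with nonzero momentum is $\int d^3x\,\|(\hat\Psi(\mathbf x)-\sqrt\rho)\Phi\|^2$, which is Eq. (2).

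Set $S=U^\dagger U_{+\mathbf x}$ and $|b_t\rangle=U^\dagger(t)|\mathbf x-\mathbf vt\rangle$. Then $i\dot S=g|b_t\rangle\langle b_t|S$. Introduce

$$f(t)=\langle b_t|S|\chi\rangle,\qquad f_0(t)=\langle b_t|\chi\rangle,\qquad C(t,t')=\langle b_t|b_{t'}\rangle .$$

Here $f$ and $f_0$ are the electron wavefunction at the added atom, with and without that atom's potential. Integrating the equation for $S$ gives

$$(S-1)\chi=-ig\int_0^tf(t')\,|b_{t'}\rangle\,dt', \tag{A1}$$

$$f(t)=f_0(t)-ig\int_0^tC(t,t')f(t')\,dt'. \tag{A2}$$

Using $\|(S-1)\chi\|^2=2-2\,{\rm Re}\langle\chi|S|\chi\rangle$ in Eq. (2), we find

$$\dot N_{\rm ex}=-2g\rho\int d^3x\;\mathbb E\;{\rm Im}\,(f_0^*f). \tag{A3}$$

All other atoms enter only through $f_0$ and $C$.

To prove Eq. (3), let $e^{i\theta_\nu}$ be the eigenvalues of $S$ and $|e_\nu\rangle$ its eigenvectors. Since $S$ is unitary and analytic in $t$, they can be followed smoothly from $\theta_\nu(0)=0$. First-order perturbation theory gives $\dot\theta_\nu=-g|\langle e_\nu|b_t\rangle|^2$. Summing over $\nu$,

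$$\sum_\nu|\theta_\nu(t)|\le|g|\int_0^tK(\mathbf x-\mathbf vt',\mathbf x-\mathbf vt')\,dt' .$$

For the maximally mixed state, the squared norm in Eq. (2) equals $n^{-2}\sum_\nu2(1-\cos\theta_\nu)$. The ratio $2(1-\cos\theta)/|\theta|$ has maximum $1.449$, at $|\theta|=2.33$. Together with $\int K(\mathbf R,\mathbf R)\,d^3R=n^2$ this yields Eq. (3). Linear bounds on the cosine are used in the same way for quantum speed limits [13].

## Appendix B: Memory kernel

Without the other atoms, $U$ is a rotation $\mathcal R$ about the field. Hence

$$C(t,t-\tau)=K\big(\mathbf R,\ \mathcal R(\omega_L\tau)(\mathbf R+\mathbf v\tau)\big),\qquad\mathbf R=\mathbf x-\mathbf vt .$$

For small $\tau$ the two arguments are separated by $d=u\tau$.

The hydrogenic sum rule [6] states that

$$K(\mathbf R,\mathbf R')=\frac{w'(s_-)w(s_+)-w(s_-)w'(s_+)}{4\pi d},\qquad s_\pm=\frac{R+R'\pm d}{2},$$

where $d=|\mathbf R-\mathbf R'|$ and $w$ is the normalized reduced radial function of the state $(n,\ell=0)$. Insert the WKB form $w=(2/\pi n^3k)^{1/2}\sin\phi$, with $\phi'=k$. For $d\ll n^{3/2}$ the variation of $k$ is negligible, and the numerator becomes $(2/\pi n^3)\sin kd$. Therefore

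$$K=\frac{\sin kd}{2\pi^2n^3d},\qquad gC(\tau)=-\frac1y\,\frac{\sin ku\tau}{\tau}. \tag{B1}$$

At $d=0$ this gives $p=K/n^2=k/(2\pi^2n^5)$.

The memory length is $1/k\sim n$, whereas $k$ and $\mathbf u$ vary on the scale $n^2$. Equation (A2) is thus locally a convolution. The approximation fails near the outer turning point, the nucleus and the field axis, but these regions carry vanishing weight as $n\to\infty$.

Now restore the other atoms, and write their potential as $g\rho+\delta V(t)$. The mean is a multiple of the identity because $\int|\mathbf R\rangle\langle\mathbf R|\,d^3R=1$. Its phase is common to $f_0$ and $C$ and drops out of Eq. (A3). For a fixed normalized state $\psi$ in the manifold, Poisson statistics give

$$\mathbb E\|\delta V\psi\|^2=\rho g^2\!\int K(\mathbf R,\mathbf R)|\psi(\mathbf R)|^2d^3R=\frac{2a^2\rho}{n^3}\langle k\rangle_\psi\le W^2 .$$

The last step uses $\langle k\rangle^2\le\langle k^2\rangle=1/n^2$, which follows from $\langle1/R\rangle=1/n^2$ throughout the manifold.

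By Duhamel's formula, the other atoms change a propagated state by at most $W\tau$ in root-mean-square norm. If $W\ll ku$, they do not affect the kernel during its decay time $1/ku$. At later times we make the usual kinetic approximation, that collisions damp the kernel and it does not revive. This includes the return after one Larmor period, which lasts at least four collision times for every entry of Table I.

To estimate the error, note that the weak-coupling rate is proportional to $\int d\tau\,\sin^2(ku\tau)/(ku\tau)^2=\pi/ku$. Inserting the damping factor $\max(0,1-W^2\tau^2)$ reduces this integral by a fraction of about $2W/\pi ku$. We evaluate this with $\langle k^2u^2\rangle=n^2\omega_L^2/2+v^2/n^2$ and $W=4.8\times10^8\ {\rm s}^{-1}$. The fraction is about 20% at 1.74 G and 5% at 7.73 G. At $B=0$ and the same density, $W/kv\approx1$, so Eq. (8) requires a more dilute gas.

## Appendix C: Rate, recoil and bound state

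A local plane wave has Zeeman energy $\boldsymbol\omega_L\cdot(\mathbf R\times\mathbf k)=\mathbf k\cdot(\boldsymbol\omega_L\times\mathbf R)$. At the added atom it therefore oscillates as $f_0\propto e^{i\mathbf k\cdot\mathbf x-iku\mu t}$, with $\mu=\hat{\mathbf k}\cdot\hat{\mathbf u}=\tanh\eta$. For $|\mu|<1$,

$$\int_0^\infty\frac{\sin s}{s}\,e^{i\mu s}\,ds=\frac\pi2+i\eta .$$

The steady solution of Eq. (A2) with the kernel (B1) is then

$$f=\frac{f_0}{D},\qquad D=1+\frac{\eta-i\pi/2}{y}. \tag{C1}$$

In Eq. (A3), cross terms between different plane waves oscillate in $\mathbf x$ and average out. Each diagonal term contributes

$$-2g\rho\,|f_0|^2\,{\rm Im}\frac1D=\Delta\,|f_0|^2\,\frac{\pi y}{(y+\eta)^2+\pi^2/4},$$

which gives Eq. (5).

To find the recoil, expand $|b_{t'}\rangle$ in Eq. (A1) in local plane waves $\mathbf k'$, which all have equal weight. The amplitude for $\mathbf k\to\mathbf k'$ is proportional to

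$$e^{i(\mathbf k-\mathbf k')\cdot\mathbf x}\int dt'\,e^{-i(\mathbf k-\mathbf k')\cdot\mathbf u\,t'} .$$

The first factor is the wavefunction of the ejected atom, so $\mathbf q=\mathbf k-\mathbf k'$. The second enforces $\mathbf q\cdot\mathbf u=0$. Thus $\mathbf k'$ has the same $\mu$ as $\mathbf k$ and a uniformly distributed azimuth about $\mathbf u$. This establishes the symmetry of the transition rates and gives

$$\overline{q^2}/2M=k^2(1-\mu^2)/M .$$

In the maximally mixed state $\mu$ is uniform on $[-1,1]$. With $d\mu=d\eta/\cosh^2\eta$ and $1-\mu^2=1/\cosh^2\eta$, we have $F=\pi yI_1$ and $F_E=\pi yI_2$, where

$$I_j=\frac12\int_{-\infty}^{\infty}\frac{d\eta}{\cosh^{2j}\eta\,\big[(y+\eta)^2+\pi^2/4\big]} .$$

Integrate $[(y+z)\sinh^{2j}z]^{-1}$ counterclockwise around the strip $|{\rm Im}\,z|<\pi/2$. On both edges $\sinh^2z=-\cosh^2\eta$, so the contour integral equals $(-1)^j\,2\pi i\,I_j$. The only poles are at $z=-y$ and $z=0$. Using $\sinh^{-4}z=z^{-4}-\tfrac23z^{-2}+\dots$, their residues give

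$$I_1=\frac1{y^2}-\frac1{\sinh^2y},\qquad I_2=\frac1{\sinh^4y}-\frac1{y^4}+\frac2{3y^2}.$$

These are Eqs. (6) and (7). The maximum of $F_E$ is $0.702$, near $y=1.7$.

For $|\mu|>1$ the same calculation gives $D=1+{\rm arcoth}(\mu)/y$. This vanishes at $\mu=-\coth y$, which is the bound state. As for an impurity in a band [14], the resolvent of the normalized trilobite orbital at energy $E=ku\mu$ is $G/D$, with $G={\rm arcoth}(\mu)/ku$. At the pole,

$$G=-\frac{y}{ku},\qquad\frac{dD}{dE}=-\frac{\sinh^2y}{y\,ku},$$

and their ratio is Eq. (9).

As a check, the continuum weight is $\tfrac12\int_{-1}^1d\mu\,|D|^{-2}=y^2I_1=1-Z$, as completeness requires. The bound state oscillates outside the band of $f_0$, so it does not contribute to the time average of Eq. (A3).

## Appendix D: Averages over the orbit

Let $r=R/n^2$, and let $\varrho=r\sin\theta$ be the scaled distance from the field axis. The density $p$ corresponds to the radial distribution $(2/\pi)\,r\sqrt{r(2-r)}$ on $[0,2]$. Its moments are

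$$\langle r^{-1}\rangle=1,\qquad\langle r\rangle=\tfrac54,\qquad\langle r^2\rangle=\tfrac74 .$$

Averaging over angles gives $\langle\varrho^{-1}\rangle=\pi/2$ and $\langle\varrho^2\rangle=7/6$.

The cross term in $u^2$ averages to zero, so

$$\langle y\rangle\le\langle y^2\rangle^{1/2}=\sqrt{7Y^2/6+v^2/v_0^2}.$$

Dropping the component of $\mathbf v$ along the field gives $y\ge Y|\boldsymbol\varrho-\boldsymbol\varrho_0|$, where $\boldsymbol\varrho_0$ is fixed by the transverse velocity. The column density of $p$ decreases with $\varrho$, because $k$ decreases with $R$. By the Hardy-Littlewood rearrangement inequality, the average of $1/|\boldsymbol\varrho-\boldsymbol\varrho_0|$ is then largest for $\boldsymbol\varrho_0=0$. Hence

$$\langle1/y\rangle\le\frac{\pi}{2Y}.$$

The inequality $\sinh^2y\ge y^2+y^4/3$ implies $F\ge\pi/(3/y+y)$. Jensen's inequality then gives

$$\langle F\rangle\ge\frac{\pi}{3\langle1/y\rangle+\langle y\rangle},$$

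which yields the lower bound in Eq. (10). The upper bounds follow from $F\le1.10$ and $F\le\pi/y$. At fixed $v$ and $Y\to\infty$, $Y\langle F\rangle\to\pi\langle\varrho^{-1}\rangle$, which gives the strong-field law of Sec. V.

Finally, consider an electron mixed only within $m=0$, at $v=0$. Then $\mathbf u$ is azimuthal and $\eta=0$. The distribution is uniform over the meridional half-disc $r\le2$. With $\varrho=2x$ and $\beta=\pi/4Y$, Eq. (5) gives

$$\frac\Gamma\Delta=\frac2Y\int_0^1\frac{x\sqrt{1-x^2}}{x^2+\beta^2}\,dx=\frac2Y\left[\sqrt{1+\beta^2}\;{\rm arsinh}\frac1\beta-1\right].$$

This equals 0.77 for $Y=2.6$ and 0.41 for $Y=11.5$. Both values lie within the corresponding windows of Eq. (10).

## Appendix E: Effects omitted from the Hamiltonian

The relevant energy for comparison is $ku\approx h\times240$ MHz at 1.74 G.

- **Recoil.** The recoil energy is $k^2/M\approx h\times2.5$ MHz. The ion velocity changes over many collisions, so Eq. (6) is an instantaneous rate.
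- **Condensate interactions.** The healing length, 0.13 μm, is much larger than $1/k\approx7$ nm. Ejected atoms are therefore free particles, and the structure factor is unity.
- **Other electronic states.** Adjacent manifolds are $h\times3$ GHz away. Their virtual admixture is controlled by $|a|k\approx0.1$. Quantum defects displace only the 16 orbitals with $\ell\le3$.
- **$p$-wave scattering.** It contributes less than 1% of the electron-atom cross section at $k=1/n$. The shape resonance lies at $R\lesssim0.1$ μm, where the electron has probability below 0.2%. The power $P$ weights large $k$ more strongly than $\Gamma$ does, and Eq. (11) bounds only its $s$-wave part.
- **Other field terms.** Stray electric fields of 0.3 mV/cm [12] shift levels by at most 10 MHz. Diamagnetic shifts are a few MHz at 7.73 G [11].
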